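\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\V}{\mathbb V}
\newcommand{\fg}{\mathfrak g_{\bar 0}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B_c}
\newcommand{\R}{\mathcal R_c}
\newcommand{\Cl}{\mathcal C}
\newcommand{\cha}{\mathsf H_c}
\DeclareMathOperator{\End}{End}
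\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\triv}{triv}

\begin{document}

\title{Exceptional Howe dualities from rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deform the Howe dual pair $(O(r),\osp(N|2))$, for even $N\geq4$, inside the spherical subalgebra of the tensor product of a rational Cherednik algebra and a Clifford algebra. The superalgebra itself deforms. For $N=4$ it becomes $D(2,1;\alpha)$, for every irreducible Coxeter group. For $N\geq 6$ it becomes a nonlinear algebra defined by a Pfaffian. We show that this is the only PBW deformation of $\U(\osp(N|2))$ that fixes the even part, and that Dunkl operators realise it exactly when the weighted roots form a spherical $(N-2)$-design. This gives $N=6$ for $E_6,E_7,F_4,H_3$, $N=8$ for $E_8$ and $N=12$ for $H_4$. We prove Howe duality outside a summand of finite length, and determine the correspondence for unitary standard modules. For $D(2,1;\alpha)$ the duality then holds on the whole module, and for $\alpha>0$ every nontrivial unitary lowest weight module occurs. The $N=4$ superconformal Calogero--Moser systems are solved as an application.
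\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\fh=\C^r$ and $\bS=\wedge(\fh^*\otimes\C^m)$, and put $N=2m$. The group $O(r)$ and the Lie superalgebra $\osp(N|2)$ act on $\C[\fh]\otimes\bS$ and form a dual pair in the sense of Howe \cite{Ho,CW}. The even part of the superalgebra is $\fg=\fs\oplus\fk$, with $\fs=\mathfrak{sl}(2)$ and $\fk=\so(N)$. Its odd part is $\fv=\C^2\otimes\C^N$. The case $N=0$ is the theory of spherical harmonics, and $N=2$ is that of polynomial differential forms.

Replace the derivatives by the Dunkl operators of a finite reflection group $W$ with parameter $c$, so that the Weyl algebra becomes the rational Cherednik algebra $\cha$. Heckman \cite{He} showed that $\fs$ survives. Ciubotaru and De Martino \cite{CDM} showed that $\osp(2|2)$ survives too, and decomposed the deformed differential forms under this superalgebra and its centraliser. The cases $N=0$ and $N=1$ are studied further in \cite{FH,Os}, and unitary pairs in \cite{CDDO}. In these examples the superalgebra stays fixed and only its partner deforms. For larger $N$, the anticommutators of the odd generators contain new terms involving reflections. We show that on $W$-invariants these terms can define a deformation of the superalgebra, and that Howe duality persists for the deformed algebra.

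\subsection{} From now on $N=2m\geq4$. For a $\fg$-equivariant quadratic map $\kappa:\fv\to\U(\fg)$, let
\[
\A(\kappa)=\big(T(\fv)\#\U(\fg)\big)\big/\big(v^2-\kappa(v)\mid v\in\fv\big).
\]
This is a \emph{PBW deformation} if its associated graded algebra, for the filtration by degree in $\fv$, is $\wedge\fv\#\U(\fg)$. The bracket of $\osp(N|2)$ gives a map $\kappa_0$ with $\A(\kappa_0)=\U(\osp(N|2))$. In Section \ref{s:pf} we define a second map $P$, whose values are Pfaffians of degree $m-1$ in $\U(\fk)$.

\begin{thmintro}\label{t:1}
The algebra $\A(\kappa)$ is a PBW deformation if and only if $\kappa$ is a linear combination of $\kappa_0$ and $P$. Put $\A_t=\A(\kappa_0+tP)$. For $t\neq0$, no isomorphism $\A_t\cong\A_0$ is the identity on $\fg$.
\end{thmintro}

For $N=4$ and $t\neq\pm1$ we have $\A_t=\U(D(2,1;\alpha))$, with $\alpha=(1-t)/(1+t)$. For $N\geq6$ the relations are nonlinear. These algebras are odd analogues of the infinitesimal Hecke algebras of \cite{EGG}, among which a Pfaffian term occurs for $\so(6)$ \cite{Ts}.

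Let $\Cl=\End\bS$, let $e\in\cha\otimes\Cl$ be the averaging idempotent of the diagonal copy of $W$, and let $\B=e(\cha\otimes\Cl)e$. Take all roots to be unit vectors, and put
\begin{equation}\label{e:t}
\gamma=-\sum_{\beta>0}c_\beta,\qquad t=\frac{\gamma}{\frac r2(\frac r2+1)\cdots(\frac r2+m-2)}.
\end{equation}

\begin{thmintro}\label{t:2}
The anticommutators of the Dunkl versions of the odd generators lie in the subalgebra of $\B$ generated by $\fg$ if and only if
\begin{equation}\label{e:design}
\sum_{\beta>0}c_\beta(\beta,x)^{N-2}\ \text{ is a constant multiple of }\ (x,x)^{m-1}.
\end{equation}
In that case the generators define a homomorphism $\A_t\to\B$, with $t$ as in \eqref{e:t}.
\end{thmintro}

Condition \eqref{e:design} says that the roots, weighted by $c$, form a spherical $(N-2)$-design \cite{DGS}. It holds for every $c$ in the following cases (see Example \ref{x:list}).
\[
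\begin{array}{c|c|c|c|c}
W&\text{any irreducible}&A_2,\ D_4,\ F_4,\ E_6,\ E_7,\ H_3&E_8&H_4\\ \hline
N&4&\leq6&\leq8&\leq12
\end{array}
\]

Assume \eqref{e:design}, and let $\R$ be the centraliser of $\A_t$ in $\B$. Let $M$ be a simple module in category $\mathcal O$ for $\cha$, with lowest $W$-type $\tau$. The pair $(\R,\A_t)$ acts on
\[
\Omega(M)=(M\otimes\bS)^W.
\]
Put $E_0=\frac r2-N_c(\tau)$, where $N_c(\tau)$ is the eigenvalue of $\sum_{\beta>0}c_\beta s_\beta$ on $\tau$. Write $L_t(E,\mu)$ for the simple $\A_t$-module with lowest $\fs$-weight $E$, on which $\fk$ has highest weight $\mu$.

\begin{thmintro}\label{t:3}
Suppose that $2E_0\notin\Z_{\leq2}$. Then $\Omega(M)=\Omega'\oplus\Omega''$ as an $(\R,\A_t)$-module, where $\Omega''$ has finite length over $\A_t$ and
\[
\Omega'=\bigoplus_{(E,\mu)}\Theta(E,\mu)\boxtimes L_t(E,\mu).
\]
The nonzero $\Theta(E,\mu)$ are finite-dimensional, simple and pairwise non-isomorphic $\R$-modules. A constituent $L_t(E,\mu)$ belongs to $\Omega''$ exactly when the polynomial $\theta_t(E,\mu)$ of \eqref{e:theta} vanishes.
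\end{thmintro}

This theorem does not require $M$ to be unitary or standard. When it is both, we determine the whole decomposition. Let $\mathcal P$ be the set of partitions $\lambda$ with $\lambda_2\leq m$ and $\lambda_1'+\lambda_2'\leq r$, where $\lambda'$ is the transpose. Let $V_\lambda$ be the corresponding simple $O(r)$-module, and put
\[
d(\lambda)=\max(\lambda_1-m,0),\qquad \mu(\lambda)=(\tfrac r2-\lambda'_m,\ldots,\tfrac r2-\lambda'_1).
\]

\begin{thmintro}\label{t:4}
Suppose that the standard module $M=M_c(\tau)$ is unitary. Then
\[
\Omega(M)=\bigoplus_{\lambda\in\mathcal P}\Theta_\lambda\boxtimes L_t\big(E_0+d(\lambda),\mu(\lambda)\big),\qquad \dim\Theta_\lambda=\dim\Hom_W(\tau,V_\lambda),
\]
and $\Omega''$ is the sum of the terms with $\lambda_1<m$. If $E_0\neq\frac12,1$, then all the nonzero $\Theta_\lambda$ are simple and pairwise non-isomorphic in each of the following cases:
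\begin{enumerate}
\item[(a)] $N=4$ and $\tau$ is arbitrary;
\item[(b)] $N$ is arbitrary, $\tau=\triv$, $c\leq0$ and $c\neq0$.
\end{enumerate}
\end{thmintro}

Case (a) is a multiplicity-free Howe duality for the exceptional Lie superalgebra $D(2,1;\alpha)$. We do not treat odd $N$. For $N\geq6$ and general $\tau$, we do not decide whether the finitely many $\Theta_\lambda$ with $\lambda_1<m$ are simple and distinct.

The classical correspondence produces only a discrete set of modules. The deformed one also produces the continuous series, and we obtain a completeness result in the spirit of Kashiwara and Vergne \cite{KV}.

\begin{thmintro}\label{t:5}
Let $N=4$ and $-1<t<1$, that is, $\alpha>0$. Every nontrivial unitary module $L_t(E,\mu)$ occurs in $\Omega(M_c(\tau))$ for a unitary standard module of a group of type $A_1^n$ or $A_1^n\times B_2$.
\end{thmintro}

The case $N=4$ has precursors in mathematical physics. In rank one, the copy of $D(2,1;\alpha)$ is the one found by Gaberdiel and Gopakumar \cite{GG}. Following a proposal of Gibbons and Townsend \cite{GT} and work of Wyllard \cite{Wy}, Antoniou and Feigin \cite{AF} realised $D(2,1;\alpha)$ by differential operators with poles on the mirrors, using the WDVV equations. For Coxeter root systems, Theorem \ref{t:2} places their first realisation inside $\B$. It follows that these systems are integrable and exactly solvable (Corollary \ref{c:CM}); the integrability of such models was raised in \cite{GLP}. For larger $N$ our models use $Nr$ fermions, whereas the number in \cite{KLS} is quadratic in the number of particles.

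\section{Notation and preliminaries}

\subsection{The rational Cherednik algebra}
Let $W$ act on $\mathbb R^r$ without nonzero fixed vectors, and let $\fh=\C^r$. In orthonormal coordinates, $\cha$ is generated by $W$, by commuting elements $x_i$ and by commuting elements $y_i$, with
\begin{equation}\label{e:rca}
[y_i,x_j]=\delta_{ij}-2\sum_{\beta>0}c_\beta\,\beta_i\beta_j\,s_\beta .
\end{equation}
The elements $\Delta=\sum y_i^2$, $K=\sum x_i^2$ and $H=\frac12\sum\{x_i,y_i\}$ span $\fs$. They satisfy \cite{He}
\begin{equation}\label{e:sl2}
[H,x_i]=x_i,\quad[H,y_i]=-y_i,\quad[\Delta,x_i]=2y_i,\quad[K,y_i]=-2x_i,\quad[\Delta,K]=4H.
\end{equation}
We call the eigenvalues of $H$ \emph{energies}. The degree $n$ part of $M_c(\tau)=\C[\fh]\otimes\tau$ has energy $E_0+n$. We call $M_c(\tau)$ \emph{unitary} if $c$ is real and the $W$-invariant Hermitian form with $x_i^*=y_i$ is positive definite. The module is then simple, and $E_0>0$.

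\subsection{The Clifford algebra}
Let $U=\C^N$ have the basis $u_{\pm1},\ldots,u_{\pm m}$ and the symmetric form $(u_a,u_b)=\delta_{a,-b}$. Write $\bS$ as the exterior algebra on generators $\xi_{ia}$, and put $\psi_i(u_a)=\partial/\partial\xi_{ia}$ and $\psi_i(u_{-a})=\xi_{ia}$ for $a>0$. Extending linearly in $u$, we have $\{\psi_i(u),\psi_j(u')\}=\delta_{ij}(u,u')$.

The Lie algebra $\fk=\so(U)$ is spanned by the maps $J(u,u'):w\mapsto(u',w)u-(u,w)u'$. It acts on $\bS$ by $J(u,u')=\frac12\sum_i[\psi_i(u),\psi_i(u')]$, and this action commutes with $O(r)$. The elements $J_a=J(u_a,u_{-a})$, $a>0$, span a Cartan subalgebra, for which $u_{\pm a}$ has weight $\pm\epsilon_a$. The positive roots are $\epsilon_a\pm\epsilon_b$ with $a<b$. Let $F_\mu$ be the finite-dimensional simple $\fk$-module of highest weight $\mu$, and put
\[
\ell_a=\mu_a+m-a,\qquad\text{so that}\qquad \ell_1>\cdots>\ell_{m-1}>|\ell_m|.
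\]
The vector $1\in\bS$ is a highest weight vector of weight $(\frac r2,\ldots,\frac r2)$. With $\psi_\beta=\sum_i\beta_i\psi_i$, the reflection $s_\beta$ acts on $\bS$ by
\begin{equation}\label{e:Gamma}
\Gamma_\beta=\prod_{a=1}^m\Gamma_\beta^{(a)},\qquad \Gamma_\beta^{(a)}=[\psi_\beta(u_a),\psi_\beta(u_{-a})].
\end{equation}
The factors $\Gamma_\beta^{(a)}$ are commuting involutions.

\subsection{The classical duality}
We use \cite[Theorem 5.39]{CW} in the form
\begin{equation}\label{e:classical}
\C[\fh]\otimes\bS=\bigoplus_{\lambda\in\mathcal P}V_\lambda\boxtimes L_0\big(\tfrac r2+d(\lambda),\mu(\lambda)\big).
\end{equation}
To read off these labels, recall that the harmonics of type $V_\lambda$ carry the polynomial $\mathfrak{gl}(1|m)$-module of shape $\lambda$. Its component of least degree in $x$ has degree $d(\lambda)$ and $\mathfrak{gl}(m)$-type $(\lambda_1',\ldots,\lambda_m')$. In degree zero, \eqref{e:classical} gives
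\begin{equation}\label{e:skew}
\bS=\bigoplus_{\lambda\in\mathcal P,\ \lambda_1\leq m}V_\lambda\boxtimes F_{\mu(\lambda)}.
\end{equation}

\section{The algebra $\A_t$ and its lowest weight modules}

\subsection{The Pfaffian deformation}\label{s:pf}
Write $\fv=Q(U)\oplus S(U)$, with $\fs$ acting on $Q(u),S(u)$ as it acts on $y_i,x_i$ in \eqref{e:sl2}. Fix an orthonormal basis $e_1,\ldots,e_N$ of $U$ such that $e_{2a-1},e_{2a}$ span the same plane as $u_{\pm a}$. Contraction with the volume form defines a $\fk$-equivariant map $P:\wedge^2U\to\U(\fk)$,
\[
P(e_a,e_b)=C\sum\varepsilon_{ab\,i_3\cdots i_N}\,J(e_{i_3},e_{i_4})\cdots J(e_{i_{N-1}},e_{i_N}).
\]
If $u,u'$ span a nondegenerate plane, then $P(u,u')$ is a multiple of the central Pfaffian of $\so(\langle u,u'\rangle^\perp)$. The Harish-Chandra image of this Pfaffian is a nonzero multiple of the product of the coordinates \cite{IU}. Put $P_a=P(u_a,u_{-a})$. We choose $C$ so that $P_1$ acts on a highest weight vector of weight $\mu$ by $\ell_2\cdots\ell_m$. On such a vector
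\begin{equation}\label{e:Pa}
P_a=\prod_{b<a}(\ell_b-1)\prod_{b>a}\ell_b.
\end{equation}
For $v=Q(u)+S(u')$, put $P(v)=P(u,u')$ and
\[
\kappa_0(v)=\tfrac12(u,u)\Delta+\tfrac12(u',u')K+(u,u')H+J(u,u').
\]
The relations of $\A_t$ are then
\begin{equation}\label{e:rel}
\begin{gathered}
\{Q(u),Q(u')\}=(u,u')\Delta,\qquad\{S(u),S(u')\}=(u,u')K,\\
\{Q(u),S(u')\}=(u,u')H+J(u,u')+tP(u,u').
\end{gathered}
\end{equation}
For $N=4$ we have $P_1=J_2$ and $P_2=J_1$. So the last relation rescales the two simple ideals of $\so(4)$ by $1+t$ and $1-t$. This is the usual presentation of $D(2,1;\alpha)$, which degenerates to $\mathfrak{psl}(2|2)\rtimes\mathfrak{sl}(2)$ at $t=\pm1$.

\begin{proof}[Proof of the first assertion of Theorem \ref{t:1}]
We apply the PBW criterion for Hopf actions on Koszul algebras \cite[Theorem 3.1]{WW} to $\wedge\fv$. It says that $\A(\kappa)$ is a PBW deformation if and only if
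\begin{equation}\label{e:jac}
[\kappa(v),v]=0\quad\text{in }T(\fv)\#\U(\fg),\text{ for all }v\in\fv.
\end{equation}
For $\kappa_0$ this follows from \eqref{e:sl2}. If $u,u'$ span a nondegenerate plane, then $\so(\langle u,u'\rangle^\perp)$ kills $v$, so $[P(v),v]=0$. By density, $P$ satisfies \eqref{e:jac}.

Conversely, let $\kappa\neq0$ satisfy \eqref{e:jac}, and let $f:\fv\to\operatorname{Sym}^d\fg$ be its leading symbol. The leading part of \eqref{e:jac} says that the differential of $f(v)$, at any point of $\fg^*$, is an element of $\fg$ that kills $v$. Thus $f(v)$ lies in the symmetric algebra of the stabiliser of $v$. By equivariance it is invariant under this stabiliser.

Let $p(v)$ be the symbol of $P(v)$. Identify $\fk^*$ with $\wedge^2U$, and let $q_j(v)$ be the function $X\mapsto|u\wedge u'\wedge X^j|^2$, for $1\leq j\leq m-2$; here $|\cdot|^2$ is the complex quadratic form. The stabiliser of $v_0=Q(e_1)+S(e_2)$ is $\C\kappa_0(v_0)\oplus\so(N-2)$. Hence $f(v_0)=\phi(\kappa_0(v_0),p(v_0),q_j(v_0))$ for some polynomial $\phi$. If the Gram determinant of $u,u'$ is $s^4\neq0$, then $v$ is conjugate to $sv_0$ under $SL(2)\times SO(N)$. Therefore
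\[
f(v)=s^2\,\phi\big(s^{-2}\kappa_0(v),\ s^{-2}p(v),\ s^{-4}q_j(v)\big).
\]

At $v_1=Q(u_1)+S(e_N)$ we have $s=0$, but the functions $\kappa_0(v_1),p(v_1),q_j(v_1)$ are still algebraically independent. Indeed, only the first involves $\fs$. At $X=a\,u_{-1}\wedge e_{N-1}+Y$, with $Y\in\wedge^2\langle e_3,\ldots,e_{N-2}\rangle$, the others are nonzero multiples of $a\operatorname{Pf}(Y)$ and $a^2|Y^{j-1}|^2$.

Give the first two arguments of $\phi$ weight $1$ and the others weight $2$, and let $\phi_w$ be the component of largest weight. As $v\to v_1$, the function $s^{2w-2}f(v)$ tends to $\phi_w(\kappa_0(v_1),p(v_1),q_j(v_1))\neq0$. So $w\leq1$. Also $d>0$, because $\fv$ has no invariant quadratic form. Thus $f$ is a linear combination of $\kappa_0$ and $p$. Subtract the same combination of $\kappa_0$ and $P$ from $\kappa$, and use induction on $d$.
\end{proof}

\subsection{The transfer and the ghost}
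For Lie superalgebras, the next construction goes back to the Frobenius extensions of \cite{BF} and the ghost of \cite{Go}. It needs no coproduct, and so it applies to $\A_t$.

Fix a basis of $\fv$, and let $v_I$, for $I\subseteq\{1,\ldots,2N\}$, be the ordered monomials. They form a left and a right $\U(\fg)$-basis of $\A_t$. Let $\int:\A_t\to\U(\fg)$ be the coefficient of the top monomial. It is a bimodule map, because $\fg$ acts trivially on $\wedge^{2N}\fv$. The element $\int v_{I^c}v_{I'}$ is zero for $|I'|<|I|$ and equals $\pm\delta_{II'}$ for $|I'|=|I|$. Inverting this triangular matrix gives a left basis $w_I$ with $\int w_Iv_{I'}=\delta_{II'}$. The element $w_I$ has parity $|I|$ and depends polynomially on $t$. For $a\in\A_t$,
\[
a=\sum_Iv_I\int w_Ia=\sum_I\Big(\int av_I\Big)w_I.
\]
Let $z$ be an element commuting with $\fg$ in an algebra that receives a homomorphism from $\A_t$. Its \emph{transfer} $\Tr(z)=\sum_Iv_Izw_I$ commutes with $\A_t$, since
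\[
a\Tr(z)=\sum_{I,I'}v_{I'}\Big(\int w_{I'}av_I\Big)zw_I=\sum_{I'}v_{I'}zw_{I'}a=\Tr(z)a.
\]
Adjoin an involution $\sigma$ that commutes with $\fg$ and anticommutes with $\fv$. Then
\begin{equation}\label{e:ghost}
\Tr(\sigma)=T\sigma,\qquad\text{where}\quad T=\sum_I(-1)^{|I|}v_Iw_I\in\A_t.
\end{equation}
So $T$ commutes with $\fg$ and anticommutes with $\fv$, and $T^2$ is central.

All modules below have finite-dimensional $H$-eigenspaces and are the sum of them, with energies in a set $E+\Z_{\geq0}$. We let $\sigma$ act by $(-1)^{H-E}$, so it preserves every submodule. If $E\notin\Z_{\leq0}$, then by $\mathfrak{sl}(2)$-theory the module equals $\C[K]\otimes\ker\Delta$ and is semisimple over $\fg$.

\begin{lemma}\label{l:maschke}
If $E\notin\Z_{\leq0}$ and $T$ acts invertibly, then the module is semisimple over $\A_t$.
\end{lemma}

\begin{proof}
If $\pi$ is a $\fg$-linear projection onto a submodule, then $(T\sigma)^{-1}\Tr(\sigma\pi)$ is an $\A_t$-linear projection onto it.
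\end{proof}

\subsection{Standard modules}
Let $H$ act on $F_\mu$ by $E$, and let $Q(U)$ and $\Delta$ act by zero. The induced $\A_t$-module is the \emph{standard module} $\V_t(E,\mu)$. By the PBW property,
\[
\V_t(E,\mu)\cong\wedge S(U)\otimes\C[K]\otimes F_\mu.
\]
Its unique simple quotient is $L_t(E,\mu)$. Its character for $H$ and $\fk$ does not depend on $t$, and we denote it by $\chi(E,\mu)$. By triangularity in the energy, the character of any module is a unique, possibly infinite, integer combination of the $\chi(E,\mu)$. Put
\begin{equation}\label{e:theta}
z_a=\ell_a+t\prod_{b\neq a}\ell_b,\qquad\theta_t(E,\mu)=\prod_{a=1}^m\big((E+m-1)^2-z_a^2\big).
\end{equation}
We call $(E,\mu)$ \emph{typical} if $\theta_t(E,\mu)\neq0$.

\begin{proposition}\label{p:theta}
On $\V_t(E,\mu)$, the operator $T\sigma$ is a nonzero constant times $\theta_t(E,\mu)$. If $(E,\mu)$ is typical and $E\notin\Z_{\leq0}$, then $\V_t(E,\mu)$ is simple. If $E+m-1=z_1$, then $\V_t(E,\mu)$ has $L_t(E+1,\mu+\epsilon_1)$ as a subquotient.
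\end{proposition}

\begin{proof}
We begin with the last assertion. Let $v\in F_\mu$ be a highest weight vector. Then $S(u_1)v$ is a nonzero highest weight vector, and $Q(u_a)S(u_1)v=\{Q(u_a),S(u_1)\}v$. For $a\neq-1$ this vanishes, because its weight does not occur in $F_\mu$. For $a=-1$ it equals $(H-J_1-tP_1)v=(E+m-1-z_1)v$. This proves the assertion.

Modulo the left ideal generated by $Q(U)$ and $\Delta$, the element $T$ is congruent to a unique $T_0\in Z(\U(\fk))[H]$. So $T\sigma$ acts on $\V_t(E,\mu)$ by a polynomial $\vartheta$ in $(E,\ell,t)$ that is invariant under the Weyl group of $\fk$.

To find its degree in $E$, give $\fk,\fv,\fs$ the filtration degrees $0,1,2$. In the associated graded algebra, $\fv$ and $\fs$ generate the Clifford algebra of $\fv$ over $\C[\Delta,H,K]$. Its discriminant is a nonzero multiple of $(H^2-\Delta K)^N$. By construction $w_I$ has degree at most $2N-|I|$. So $T$ has degree at most $2N$, and its symbol is given by \eqref{e:ghost} in this Clifford algebra. We may compute the symbol in an orthogonal basis over the fraction field, since $\sum v_I\otimes w_I$ does not depend on the choice of dual bases. In such a basis every term of \eqref{e:ghost} equals the top monomial. Hence the symbol of $T^2$ is a nonzero constant times $(H^2-\Delta K)^N$. It follows that $\vartheta$ has degree $N$ in $E$, with constant leading coefficient.

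If $\vartheta\neq0$ and $E\notin\Z_{\leq0}$, then $\V_t(E,\mu)$ is semisimple by Lemma \ref{l:maschke}, and so it is simple. By the first paragraph and Zariski density, $E+m-1-z_1$ divides $\vartheta$. The Weyl group carries this factor to the $N$ distinct factors $E+m-1\pm z_a$. So $\vartheta$ is a constant multiple of $\theta_t$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:1}]
An isomorphism fixing $\fg$ would give $\ch L_t(E,\mu)=\ch L_0(E,\mu)$ for all $(E,\mu)$. Choose $\mu$ so that $t\ell_2\cdots\ell_m\notin\mathbb R_{\leq0}$, and put $E=\mu_1+t\ell_2\cdots\ell_m$. By Proposition \ref{p:theta}, $\V_t(E,\mu)$ is reducible and $\V_0(E,\mu)$ is simple.
\end{proof}

\begin{lemma}\label{l:short}
Let $E=\mu_1+t\ell_2\cdots\ell_m$. Then, coefficientwise,
\[
\ch L_t(E,\mu)\leq\chi^\circ(E,\mu):=\sum_{k\geq0}(-1)^k\chi(E+k,\mu+k\epsilon_1),
\]
with equality for $t=0$. All the pairs $(E+k,\mu+k\epsilon_1)$ are atypical.
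\end{lemma}

\begin{proof}
The last statement is clear from \eqref{e:theta}. In particular $T$ kills $\V_t(E,\mu)$, so all simple subquotients of this module are atypical. Suppose that $L_t(E+k,\tilde\mu)$ is one of them, with $k\geq1$. Then $\tilde\mu_1\leq\mu_1+1$. For $t=0$, atypicality means $\ell_1+k=|\tilde\ell_a|$ for some $a$. This forces $k=1$ and $\tilde\mu=\mu+\epsilon_1$. The same conclusion holds for all but countably many $t$, since each other candidate is excluded by a polynomial in $t$ that is nonzero at $0$. The weight $\mu+\epsilon_1$ occurs once at energy $E+1$. For these $t$ we therefore have
\[
\chi(E,\mu)=\ch L_t(E,\mu)+\ch L_t(E+1,\mu+\epsilon_1).
\]
Iterating gives equality in the lemma for $t=0$ and for all but countably many $t$. Finally, each weight multiplicity of $L_t(E,\mu)$ is the rank of a matrix polynomial in $t$, namely that of the words in $Q(U)$ mapping the weight space of $\V_t(E,\mu)$ to $F_\mu$. Such a rank can only drop at special values of $t$.
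\end{proof}

\section{The realisation of $\A_t$ inside the spherical algebra}

The Dunkl versions of the odd generators are
\[
Q(u)=\sum_iy_i\otimes\psi_i(u),\qquad S(u)=\sum_ix_i\otimes\psi_i(u).
\]
They commute with the diagonal copy $s_\beta\mapsto s_\beta\otimes\Gamma_\beta$ of $W$, as do $\fs$ and $\fk$. After multiplication by $e$ they all lie in $\B$.

\begin{proof}[Proof of Theorem \ref{t:2}]
The action of $\fg$ on $Q(u)$ and $S(u)$ is the required one by \eqref{e:sl2}. The first two relations in \eqref{e:rel} hold because the $x_i$ commute and the $y_i$ commute. By \eqref{e:rca},
\begin{align*}
\{Q(u),S(u')\}&=\tfrac12\sum_{i,j}\{y_i,x_j\}\otimes\{\psi_i(u),\psi_j(u')\}+\tfrac12\sum_{i,j}[y_i,x_j]\otimes[\psi_i(u),\psi_j(u')]\\
&=(u,u')H+J(u,u')-\sum_{\beta>0}c_\beta\,s_\beta\otimes[\psi_\beta(u),\psi_\beta(u')].
\end{align*}
Now $(s_\beta\otimes1)e=(1\otimes\Gamma_\beta)e$. So in $\B$ the last term becomes $X(u,u')e$, where
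\[
X(u,u')=-\sum_{\beta>0}c_\beta[\psi_\beta(u),\psi_\beta(u')]\,\Gamma_\beta\in\Cl.
\]
The map $X:\wedge^2U\to\Cl$ is $\fk$-equivariant, and $u_1\wedge u_{-1}$ generates $\wedge^2U$. By \eqref{e:Gamma},
\begin{equation}\label{e:X}
X(u_1,u_{-1})=-\sum_{\beta>0}c_\beta\,\Gamma_\beta^{(2)}\cdots\Gamma_\beta^{(m)}=C'\sum_{i_3,\ldots,i_N}D_{i_3\cdots i_N}\,\psi_{i_3}(e_3)\cdots\psi_{i_N}(e_N),
\end{equation}
where $C'\neq0$ and $D=\sum_{\beta>0}c_\beta\,\beta^{\otimes(N-2)}$.

Condition \eqref{e:design} says that the symmetric tensor $D$ is $O(r)$-invariant. In that case $D$ is a multiple of the sum, over the perfect matchings of $\{3,\ldots,N\}$, of the corresponding products of Kronecker symbols. The factors in \eqref{e:X} anticommute, and $\sum_i\psi_i(e_a)\psi_i(e_b)=J(e_a,e_b)$ for $a\neq b$. So each matching contributes its signed product of elements $J(e_a,e_b)$, and the sum is a Pfaffian. Thus $X(u_1,u_{-1})=tP_1$ for some $t$, and $X=tP$ by equivariance. On $1\in\bS$, the operator $X(u_1,u_{-1})$ acts by $\gamma$ and $P_1$ acts by $\frac r2\cdots(\frac r2+m-2)$. This gives \eqref{e:t}.

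Conversely, suppose that $X(u_1,u_{-1})e$ lies in the algebra generated by $\fg$. We may assume $r\geq2$, since \eqref{e:design} is automatic for $r=1$. Filter $\B$ by degree in $x$ and $y$. The associated graded algebra is $(\C[\fh\oplus\fh^*]\otimes\Cl)^W$, in which the symbols of $\Delta,H,K$ are algebraically independent scalars. Since $X(u_1,u_{-1})$ has degree zero, it lies in the image of $\U(\fk)$. It therefore commutes with $O(r)$. The monomials in \eqref{e:X} are linearly independent, so $D$ is $O(r)$-invariant.
\end{proof}

\begin{example}\label{x:list}
The polynomial in \eqref{e:design} is $W$-invariant. So the condition holds whenever $(x,x)^{m-1}$ spans the invariants of degree $N-2$. The first even degree with a further invariant is $6$ for $A_2,F_4,E_6,E_7,H_3$, it is $8$ for $E_8$, and it is $12$ for $H_4$. The roots of $D_4$ are permuted by $W(F_4)$. This gives the table in the introduction. For $I_2(n)$ with constant $c$, the symmetry group $I_2(2n)$ allows $N\leq2n$.

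Applying the Laplacian shows that the condition for $N$ implies it for all smaller $N$. For $N=6$, expanding the quartic shows that it fails for $A_n$ with $n\geq3$ and $c\neq0$. For $B_n$ it holds exactly when $2c_{\rm short}=(4-n)c_{\rm long}$.
\end{example}

\section{The decomposition of $\Omega(M)$}

In this section and the next we assume \eqref{e:design}, and write $\Omega=\Omega(M)$.

\subsection{Typical and atypical parts}
Let $\Omega''$ be the generalised kernel of $T^2$, and let $\Omega'$ be the sum of its other generalised eigenspaces. Both are stable under $\A_t$ and $\R$. By Proposition \ref{p:theta}, the simple subquotients of $\Omega'$ are typical and those of $\Omega''$ are atypical.

\begin{proposition}\label{p:coarse}
If $E_0\notin\Z_{\leq0}$, then $\Omega'$ is a direct sum of simple standard modules, and $\Omega''$ has finite length.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{l:maschke} and Proposition \ref{p:theta}. For the second, note that $T-T_0\in S(U)\A_t$, because $T$ commutes with $H$. So $T$ acts on $\Omega''/S(U)\Omega''$ as $T_0$, and only atypical pairs $(E,\mu)$ occur in this quotient. Here $\mu$ ranges over the finitely many $\fk$-types of $\bS$, and each allows at most $N$ values of $E$. The quotient is thus finite-dimensional. It follows that $\Omega''$ is finitely generated over $\C[K]$, so it is a finite sum of simple $\fg$-modules.
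\end{proof}

\subsection{Unitary standard modules}
Let $M=M_c(\tau)$ be unitary. Then $\Omega$ has an inner product with $S(u_a)^*=Q(u_{-a})$. The image of $\A_t$ is closed under adjoints, so $\Omega$ is semisimple. The operators
\[
D_{\pm a}=\{Q(u_{\mp a}),S(u_{\pm a})\}=H\mp(J_a+tP_a),\qquad 1\leq a\leq m,
\]
are nonnegative, and they are conjugate under $\operatorname{Spin}(N)$. We detect atypical constituents by Dirac cohomology, as in \cite{Ci}.

\begin{lemma}\label{l:dirac}
Every atypical simple submodule $L$ of $\Omega$ meets $\ker D_1$ nontrivially.
\end{lemma}

\begin{proof}
Suppose not. Then all $D_{\pm a}$ are positive definite on $L\cong L_t(E,\mu)$. Let $v_0$ be a highest weight vector of energy $E$, and put $v_a=S(u_a)\cdots S(u_1)v_0$. The operators $S(u_1),\ldots,S(u_m)$ anticommute and square to zero. So each $v_a$ is killed by the positive root vectors of $\fk$.

For $b<a$, the element $\{Q(u_{-a}),S(u_b)\}$ lies in $\U(\fk)$ and has weight $\epsilon_b-\epsilon_a$, so it kills $v_{b-1}$. Hence $Q(u_{-a})v_{a-1}=0$ and $\|v_a\|^2=\langle D_av_{a-1},v_{a-1}\rangle$. By induction, every $v_a$ is nonzero. The vector $v_{a-1}$ has energy $E+a-1$ and weight $\mu+\epsilon_1+\cdots+\epsilon_{a-1}$. By \eqref{e:Pa},
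\[
D_av_{a-1}=(E+m-1-z_a)v_{a-1},\qquad D_{-m}v_{m-1}=(E+m-1+z_m)v_{m-1}.
\]
So $E+m-1$ exceeds $|z_m|$ and every $z_a$. For $a<m$ we have $\ell_a>|\ell_m|$, and therefore
\[
-z_a\leq|t|\,\ell_1\cdots\ell_{m-1}-|\ell_m|\leq|z_m|.
\]
Thus $E+m-1>|z_a|$ for all $a$, and $(E,\mu)$ is typical. This is a contradiction.
\end{proof}

Put $n_\lambda=\dim(\tau\otimes V_\lambda)^W$. Since $\tau$ is self-dual, $n_\lambda=\dim\Hom_W(\tau,V_\lambda)$.

\begin{proposition}\label{p:explicit}
As $\A_t$-modules,
\[
\Omega''=\bigoplus_{\lambda_1<m}n_\lambda\,L_t(E_0,\mu(\lambda)),\qquad\Omega'=\bigoplus_{\lambda_1\geq m}n_\lambda\,L_t(E_0+d(\lambda),\mu(\lambda)).
\]
\end{proposition}

\begin{proof}
The operator $S(u_1)=\sum_ix_i\,\partial/\partial\xi_{i1}$ is the Koszul differential, and $Q(u_{-1})$ is its adjoint. Hence $\ker D_1=(\tau\otimes\bS')^W$, in polynomial degree zero, where $\bS'$ is the subalgebra generated by the $\xi_{ia}$ with $a\geq2$. The space $\bS'$ is the $\frac r2$-eigenspace of $J_1$.

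By \eqref{e:skew}, the degree zero part of $\Omega$ is $\bigoplus_{\lambda_1\leq m}n_\lambda F_{\mu(\lambda)}$. Each summand generates a simple submodule, and it meets $\ker D_1$ exactly when $\lambda_1<m$. In that case $D_1$ kills its highest weight vector, so
\begin{equation}\label{e:bps}
E_0=\mu_1+t\ell_2\cdots\ell_m\qquad\text{for }\mu=\mu(\lambda),\quad\lambda_1<m,\quad n_\lambda\neq0.
\end{equation}
These submodules are therefore atypical. By Lemma \ref{l:dirac} there are no others, which proves the first formula.

Now let $\lambda_1\geq m$. For $\mu(\lambda)$ we have $\ell_1\leq\frac r2+m-2$, so the corresponding term of \eqref{e:classical} is typical, and hence standard. Up to a shift of the energy, the character of $\Omega$ does not depend on $c$. So \eqref{e:classical} and Lemma \ref{l:short} at $t=0$ give
\[
\ch\Omega=\sum_{\lambda_1\geq m}n_\lambda\,\chi(E_0+d(\lambda),\mu(\lambda))+\sum_{\lambda_1<m}n_\lambda\,\chi^\circ(E_0,\mu(\lambda)).
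\]
The expansion of $\ch\Omega'$ involves only typical $\chi(E,\mu)$. That of $\ch\Omega''$ involves only atypical ones, since all simple subquotients of an atypical standard module are atypical. By \eqref{e:bps}, the second sum above involves only atypical pairs. Thus $\ch\Omega''$ is the second sum plus the atypical terms of the first. But the formula for $\Omega''$ and Lemma \ref{l:short} show that $\ch\Omega''$ is at most the second sum. So the first sum has no atypical term, and it equals $\ch\Omega'$.
\end{proof}

\section{The centraliser algebra}

\subsection{The centraliser of $\fs$}
Let $M$ be simple with $2E_0\notin\Z_{\leq2}$. Let $\mathcal H_n\subset M$ be the kernel of $\Delta$ in degree $n$, so that $M=\bigoplus_n\C[K]\otimes\mathcal H_n$. The next statement appears in \cite{CDM} for generic unitary standard modules. We need it for other modules and for integral energies, so we give a proof.

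\begin{proposition}\label{p:sl2}
For every $n_0$, the map $\cha^{\fs}\to\prod_{n\leq n_0}\End\mathcal H_n$ is surjective.
\end{proposition}

\begin{proof}
The Casimir element of $\fs$ acts on $\mathcal H_n$ by $E(E-2)$, where $E=E_0+n$. By hypothesis these values are distinct, so it suffices to treat one $n$.

Let $\phi\in\End\mathcal H_n$. By the density theorem, $\phi$ is the restriction of an element $b\in\cha$ that commutes with $H$. Write $b$ in the PBW basis, with the $y_i$ on the right. We may drop the terms of degree greater than $n$ in $y$, since they kill $\mathcal H_n$. Then $b$ has total degree at most $2n$. It is therefore a sum of zero weight vectors in simple $\operatorname{ad}\fs$-submodules of dimensions $2s+1$, with $s\leq n$.

Let $b_0$ be a zero weight vector in such a submodule $Y$. The algebra $\U(\fs)$ contains a copy of $Y$, generated by $K^s$. Pairing the two copies gives an invariant $\tilde b=\sum_jp_jb^j$, with $p_j\in\U(\fs)$ and $b^j\in Y$. We claim that, after a normalisation of $\tilde b$,
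\begin{equation}\label{e:cs}
\tilde b\,v\equiv(E-2)(E-3)\cdots(E-s-1)\,b_0v\pmod{KM}\qquad\text{for }v\in\mathcal H_n.
\end{equation}

Let $Z_E$ be the Verma module of $\fs$ with lowest weight vector $v_E$. Then $\tilde bv$ is the image of $\sum_jp_j(b^j\otimes v_E)$ under the map $Y\otimes Z_E\to M$ determined by $v$. Modulo the image of $K$, the weight $E$ part of $Y\otimes Z_E$ is spanned by $b_0\otimes v_E$. So \eqref{e:cs} holds with some polynomial $g(E)$ that depends only on $s$.

To find $g$, take $Y$ to be the copy inside $\U(\fs)$, acting on $Z_E$. Then $b_0$ acts on $v_E$ by a polynomial of degree $s$. Its roots are $0,-1,\ldots,1-s$, because $Y$ acts by zero on the simple modules of dimension at most $s$. The element $\tilde b$ is a polynomial of degree $s$ in the Casimir element, so its eigenvalue has degree $2s$ and is invariant under $E\mapsto2-E$. Hence $g$ has degree $s$ and roots $2,\ldots,s+1$. This proves the claim.

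Since $s\leq n$ and $E_0\notin\Z_{\leq1}$, the scalar in \eqref{e:cs} is nonzero. A linear combination of the invariants $\tilde b$ therefore agrees with $\phi$ modulo $KM$. It preserves $\mathcal H_n$, and $\mathcal H_n\cap KM=0$. So it restricts to $\phi$.
\end{proof}

\subsection{Howe duality}

\begin{proof}[Proof of Theorem \ref{t:3}]
By Proposition \ref{p:coarse}, only the assertion about the spaces $\Theta(E,\mu)=\Hom_{\A_t}(L_t(E,\mu),\Omega')$ remains. They are finite-dimensional because the $H$-eigenspaces are.

Tensor the map of Proposition \ref{p:sl2} with $\Cl$, multiply by $e$ on both sides, and take $\fk$-invariants. This shows that $\B^{\fg}$ maps onto
\[
\prod_{n\leq n_0}\End_\fk(\mathcal H_n\otimes\bS)^W=\End_{\fg}\Big(\bigoplus_{n\leq n_0}\C[K]\otimes(\mathcal H_n\otimes\bS)^W\Big).
\]
Let $Y$ be a finite sum of isotypic components of $\Omega'$. It has finite length over $\fg$, so every $\fg$-endomorphism of $Y$ is the restriction of an element of $\B^{\fg}$.

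Given $\phi\in\End_{\A_t}Y$, choose $z\in\B^{\fg}$ that acts on $Y$ by $\sigma(T\sigma)^{-1}\phi$. Then $\Tr(z)\in\R$. Since $Y$ is a submodule and $(T\sigma)^{-1}\phi$ commutes with $\A_t$, \eqref{e:ghost} gives
\[
\Tr(z)|_Y=\Tr(\sigma)(T\sigma)^{-1}\phi=\phi.
\]
Thus $\R$ maps onto every finite product of the algebras $\End\Theta(E,\mu)$, which is the required assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:4}]
The decomposition is Proposition \ref{p:explicit}. If $E_0\neq\frac12,1$, then Theorem \ref{t:3} applies to the $\Theta_\lambda$ with $\lambda_1\geq m$. The element $T^2\in\R$ distinguishes them from the others. So it suffices to show that $\sum_{\lambda_1<m}n_\lambda\leq1$.

In case (a), the modules $V_\lambda$ with $\lambda_1<m$ are the exterior powers of $\fh$. By Steinberg's theorem, applied to each irreducible factor of $W$, their sum is multiplicity-free over $W$.

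In case (b), let $\lambda_1<m$ and $n_\lambda\neq0$. Realise $V_\lambda$ as the space of highest weight vectors of weight $\mu(\lambda)$ in $\bS$. It lies in $\bS'$, where $\Gamma_\beta^{(1)}=1$. By \eqref{e:X}, the operator $-\sum c_\beta\Gamma_\beta$ equals $tP_1$ on $V_\lambda$, so it is a scalar. The scalar is $\gamma$, because $V_\lambda$ has a $W$-fixed vector. The $\Gamma_\beta$ are unitary and $c\leq0$, so $\Gamma_\beta=1$ on $V_\lambda$ whenever $c_\beta\neq0$. The conjugates of one reflection generate the real orthogonal group. Hence $V_\lambda$ is trivial, and $n_\lambda=1$.
\end{proof}

\section{Unitary modules and Calogero--Moser systems}

\subsection{The unitary lowest weight modules of $D(2,1;\alpha)$}
Let $N=4$ and $|t|<1$. Here unitarity refers to $S(u_a)^*=Q(u_{-a})$, $H^*=H$ and the compact form of $\fk$. Write $\mu=(j_1+j_2,j_1-j_2)$, with $j_1,j_2\in\frac12\Z_{\geq0}$.

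\begin{proof}[Proof of Theorem \ref{t:5}]
If $L_t(E,\mu)$ is unitary, then $D_1\geq0$ gives the familiar bound \cite{BPS}
\[
\delta:=E-(1+t)j_1-(1-t)j_2\geq0.
\]
Put $k=-c$. We use the criterion of \cite[Proposition 2.24]{DO}: the module $M_c(\triv)$ is unitary if and only if $b(\rho)-N_c(\triv)+N_c(\rho)>0$ for every nontrivial simple $W$-module $\rho$, where $b(\rho)$ is the least degree in which $\rho$ occurs in $\C[\fh]$. For $A_1$ this means $k>-\frac12$. For $B_2$ it means $k_1,k_2>-\frac12$ and $1+2k_1+2k_2>0$. For a linear character $\varepsilon$, the module $M_c(\varepsilon)$ is a twist of $M_{\varepsilon c}(\triv)$.

The following three standard modules are therefore unitary, the last one provided that $\delta>0$. In the last row, $\varepsilon$ is $1$ on the first class of reflections and $-1$ on the second.
\[
\begin{array}{c|c|c|c|c|c}
W&k&\tau&E_0&\lambda&\mu(\lambda)\\ \hline
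A_1&t/2&\triv&(1+t)/2&\varnothing&(\frac12,\frac12)\\[2pt]
A_1&t/2&\operatorname{sgn}&(1-t)/2&(1)&(\frac12,-\frac12)\\[2pt]
B_2&\big(\frac{t-1+\delta}4,\frac{t+1-\delta}4\big)&\varepsilon&\delta&(2)&(0,0)
\end{array}
\]
In each row $\tau$ occurs in $V_\lambda$, and $\sum_{\beta>0}k_\beta(\beta,x)^2=\frac t2(x,x)$.

Take the product of $2j_1$ copies of the first row, $2j_2$ copies of the second and, if $\delta>0$, one copy of the third. The product satisfies \eqref{e:design} with the given $t$. Its standard module is unitary and has lowest energy $E$. The degree zero part of $\Omega$ is the tensor product of those of the factors, so it contains $F_\mu$. This subspace generates $L_t(E,\mu)$.
\end{proof}

\subsection{Superconformal Calogero--Moser systems}
Let $k=-c$ and $\varpi=\prod_{\beta>0}|(\beta,x)|^{k_\beta}$. Conjugation by $\varpi$ turns the Dunkl operator $y_i$ into
\[
\nabla_i=\partial_i-\sum_{\beta>0}\frac{k_\beta\beta_i}{(\beta,x)}s_\beta.
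\]
A $W$-equivariant $\bS$-valued function on the complement of the mirrors is the same as a function on one chamber, and $s_\beta$ acts on it as $\Gamma_\beta$. So $\B$ acts by differential operators on the chamber. In particular,
\[
Q(u)=\sum_i\psi_i(u)\partial_i-\sum_{\beta>0}\frac{k_\beta\,\psi_\beta(u)\Gamma_\beta}{(\beta,x)},\qquad\Delta=\sum_i\partial_i^2-\sum_{\beta>0}\frac{k_\beta(k_\beta-\Gamma_\beta)}{(\beta,x)^2}.
\]
For $N=4$, the element $\psi_\beta(u)\Gamma_\beta$ is cubic in the fermions. The $Q(u)$ are then the supercharges of \cite[Section 3]{AF}, for a prepotential proportional to $\sum k_\beta(\beta,x)^2\log(\beta,x)$. The exchange operator method of \cite{He,MP} now applies to them.

\begin{corollary}\label{c:CM}
Assume \eqref{e:design}. For each $p\in\C[\fh^*]^W$ there is a differential operator with scalar principal symbol $p$. These operators commute with one another, with $\fk$ and with all $Q(u)$, and they include $\Delta$.

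For $k\geq0$, the confined Hamiltonian $\frac12(K-\Delta)$ has a complete system of eigenfunctions, with eigenvalues in $\frac r2+\gamma+\Z_{\geq0}$. They form the $\A_t$-multiplets
\[
L_t\big(\tfrac r2+\gamma+d(\lambda),\mu(\lambda)\big),\qquad\lambda\in\mathcal P,
\]
with multiplicities $\dim V_\lambda^W$.
\end{corollary}

\begin{proof}
For the first part, take the images of the elements $(p(y)\otimes1)e$. For the second, \eqref{e:sl2} shows that the map $f\mapsto e^{-K/2}e^{-\Delta/4}\varpi f$ on $\Omega(M_c(\triv))$ intertwines $H$ with $\frac12(K-\Delta)$. It intertwines the two actions of $\A_t$ up to an automorphism coming from $SL(2)$. Its image is dense in $L^2$, by the completeness of the generalised Hermite functions \cite{Ro}. The multiplicities are given by Theorem \ref{t:4}.
\end{proof}

\end{document}
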